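\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Renormalization group theory of the frozen density in the inactive phase of the pair contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of isolated particles left when the pair contact process stops, $\rho_1^\infty$, is calculated beyond mean-field theory. At a distance $\Delta=p-p_c$ from the transition it is shown to obey $\rho_1^{nat}-\rho_1^\infty\simeq a\Delta+b\Delta^{\beta_s}$, with amplitudes that do not depend on the initial state. In $4-\epsilon$ dimensions, $\beta_s=1+(13-\sqrt{137})\epsilon/32+O(\epsilon^2)$. The leading exponent is therefore $\beta_1=1$ near four dimensions, while the singular term has a new exponent, which is not a rational combination of those of directed percolation. If particles are created by L\'evy flights of index $\sigma$, the singular term dominates: to first order in $\epsilon=2\sigma-d$, $\beta_1=1-(\sqrt{409}-19)\epsilon/(28\sigma)$. This expansion is controlled in $d=1$ for $\sigma$ close to $1/2$. For the nearest-neighbor chain, $\beta_s$ is only extrapolated.
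\end{abstract}

\maketitle

\section{Introduction}

A system with infinitely many absorbing states keeps a record of the way its activity died out. The standard example is the pair contact process (PCP) \cite{jensen,haye}, in which two adjacent particles annihilate with probability $p$ and otherwise try to create a third one. When started from a homogeneous state, the density of pairs $\rho_2$ shows directed percolation (DP) scaling \cite{jensen,park}. The density of isolated particles $\rho_1$ tends to a natural value $\rho_1^{nat}$ at the critical point, and in the active phase it has the same singularity as $\rho_2$ \cite{odor}.

In the inactive phase no pairs survive, and DP scaling makes no direct prediction for the frozen density $\rho_1^\infty$. Marques, Santos and Mendes \cite{msm} reported that
\begin{equation}
\rho_1^{nat}-\rho_1^\infty\sim\Delta^{\beta_1},\qquad \Delta=p-p_c>0 ,
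\end{equation}
with $\beta_1=0.81(3)$ in one-dimensional simulations and $\beta_1=1$ in mean-field approximations. They left open whether $\beta_1$ is related to the DP exponents. Szolnoki \cite{szolnoki} later found, with clusters of up to twelve sites, that $\rho_1^\infty$ depends on the initial state, and he questioned the existence of this critical behavior. The field theories of the model \cite{munoz,slave,wijland,jimenez} have been concerned with the order parameter, the active phase and spreading. We know of no calculation of $\beta_1$ that includes fluctuations.

Such a calculation is given here. We write $\rho_1^\infty$ as the average of an operator placed at the end of a line parallel to the time axis, and we renormalize this operator to one loop. The use of a line operator to describe an undisturbed site is due to Cardy \cite{cardy}, who applied it to annihilation reactions. Line fixed points and their end-point operators are also familiar from pinning fields in equilibrium systems \cite{pinning}. The derivation has the usual status of an $\epsilon$-expansion; it is not a mathematical proof for the lattice model.

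\section{Langevin description}

Our starting point is the pair of equations of Mu\~noz {\it et al.} \cite{munoz}, whose mean-field limit was used in \cite{msm}:
\begin{align}
\partial_t\rho_2&=-{\cal L}\rho_2+r_2\rho_2-u_2\rho_2^2-w_2\rho_1\rho_2+\eta_2 ,\nonumber\\
\partial_t\rho_1&=-c_1{\cal L}\rho_2+r_1\rho_2-u_1\rho_2^2-w_1\rho_1\rho_2+\eta_1 .
\label{langevin}
\end{align}
Here $u_2,w_1>0$, all coefficients are smooth functions of $p$, and $\langle\eta_i({\bf x},t)\eta_j({\bf x}',t')\rangle=D_{ij}\rho_2\,\delta({\bf x}-{\bf x}')\delta(t-t')$. The system is infinite and starts from a homogeneous state with a finite density of pairs.

We take ${\cal L}=(-\nabla^2)^{\sigma/2}$. The ordinary PCP has $\sigma=2$. The case $\sigma<2$ describes offspring placed at a distance $r$ with probability $\sim r^{-d-\sigma}$, as in long-range DP \cite{levy}. The two cases will be treated together, with $\epsilon=2\sigma-d$.

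Put $\rho_1=r_1/w_1+n$ and $\rho_2=\zeta\phi$, where $\zeta=g/2u_2$ and $g^2=2u_2D_{22}$. Put also $w=w_1\zeta$, $D=D_{11}\zeta$ and $\tau=w_2r_1/w_1-r_2$. With response fields $\tilde\phi$ and $\tilde n$, the action is
\begin{align}
S&=S_0+\int d^dx\,dt\,\Big[w_2\,n\tilde\phi\phi+\tilde n(\dot n+w\phi n-J)-\frac D2\tilde n^2\phi\Big],\label{action}\\
S_0&=\int d^dx\,dt\;\tilde\phi\Big[\partial_t+{\cal L}+\tau+\frac g2(\phi-\tilde\phi)\Big]\phi ,
\end{align}
where $J=-c_1\zeta{\cal L}\phi-u_1\zeta^2\phi^2+D_{12}\tilde\phi\phi$. The part $S_0$ is the DP action.

At $d=2\sigma$ each of the four fields has dimension $\sigma$, in units of inverse length. Any interaction must contain a response field and a factor $\phi$. All cubic terms of this kind are marginal and already appear in (\ref{action}); higher ones are irrelevant. A term $\tilde n\dot\phi$ can be removed by adding a multiple of $\phi$ to $n$, which does not change the frozen density.

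The field $n$ can be eliminated exactly. At a fixed position ${\bf x}$, define the line operator
\begin{equation}
W(t_1,t_2)=\exp\Big[-w\int_{t_1}^{t_2}\phi({\bf x},t)\,dt\Big].
\end{equation}
For given $\phi$ and $\tilde\phi$, the terms of (\ref{action}) containing $\tilde n$ define a Gaussian field $n$. Its mean, and its covariance for $t'<t$, are
\begin{equation}
n(0)W(0,t)+\int_0^t dt'\,J(t')W(t',t),\qquad
\frac{D}{2w}\,\delta({\bf x}-{\bf x}')\,W(t',t)\,[1-W(0,t')^2].
\end{equation}
We now average over $n$ with the weight $\exp(-w_2\int n\tilde\phi\phi)$. Terms containing a line that starts at $t=0$ will be called initial terms. With $\hat J=J-(w_2D/2w)\tilde\phi\phi$, the result is
\begin{equation}
\rho_1^\infty=\frac{r_1}{w_1}+\int_0^\infty dt\,\langle\hat J(t)W(t,\infty)\rangle+\mbox{initial terms}.
\label{frozen}
\end{equation}
The remaining average is taken with the action $S_0+S_m$, where
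\begin{equation}
S_m=w_2\int d^dx\int_0^\infty dt\int_0^t dt'\;(\tilde\phi\phi)(t)\,W(t',t)\,\hat J(t')+\mbox{initial terms}.
\label{memory}
\end{equation}

Since $\partial_tW(t,\infty)=w\phi(t)W(t,\infty)$, one has the sum rule
\begin{equation}
w\int_0^\infty dt\,\phi(t)W(t,\infty)=1-W(0,\infty).
\label{sumrule}
\end{equation}
One may think of $w\phi$ as the rate at which the activity resets a site. Then $w\phi W$ is the probability density for the time of the last reset, and $W(0,\infty)$ is the probability that no reset occurs. At criticality $\langle W(0,t)\rangle\sim t^{-\theta}$, where $\theta$ is the local persistence exponent \cite{persist,fuchs,grassberger}. For $\Delta>0$ this decay stops at $t\sim\Delta^{-\nu_\parallel}$. The initial terms in (\ref{frozen}) are therefore of order $\Delta^{\theta\nu_\parallel}$.

We shall need the mean-field averages for the action $S_0$. They follow from
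\begin{equation}
\tilde\phi=0,\qquad \phi=\frac{2\tau}{g}\,\frac{1-y}{y},\qquad W(t,\infty)=y^{\theta},\qquad y=1-e^{-\tau(t+t_0)},
\end{equation}
where $t_0$ is fixed by the initial density and $\theta=2w/g$. (That $\theta$ is non-universal in mean-field theory was noted in \cite{fuchs}.) For $\theta>1$ and $\tau\to0$,
\begin{equation}
\int_0^\infty dt\,\phi^2W=\frac{4\tau}{g^2}\int_0^1dy\,(1-y)y^{\theta-2}=\frac{2}{\theta-1}\,\frac{\tau}{gw}.
\label{tree}
\end{equation}
This gives $\rho_1^\infty-r_1/w_1\simeq-u_1\tau/[w_1(w_1-u_2)]$, which reduces to the estimate of \cite{msm} when $u_2$ is neglected.

\section{One-loop renormalization}

In this section we omit $S_m$; the next one shows that it is irrelevant. We split the fields into a smooth background and fluctuations, $\phi\to\phi+\psi$ and $\tilde\phi\to\tilde\phi+\tilde\psi$, and write $m=\tau+g\phi-g\tilde\phi$. The free propagator at the origin is $G(0,t)=Kt^{-d/\sigma}$. In units of the cutoff, the expansion parameters are
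\begin{equation}
u=\sigma Kg^2,\qquad v=\sigma Kgw .
\end{equation}

Eliminating the fluctuations over a range of lengths $e^\ell$ gives four logarithmic contributions, all derived in the Appendix:
\begin{align}
\langle\psi^2\rangle&=-\frac{u\ell}{4g}\,(\dot\phi+\kappa{\cal L}\phi+2m\phi),\label{L1}\\
\langle\tilde\psi\psi\rangle&=-\frac{u\ell}{4}\,\tilde\phi\phi,\label{L2}\\
w\int_0^\infty dt\,\langle\psi(t)\psi(0)\rangle&=\frac{v\ell}{2}\,\phi,\label{L3}\\
w\int_0^\infty dt\,\langle\psi(t)\tilde\psi(0)\rangle&=-\frac{v\ell}{g}\,m.\label{L4}
\end{align}
All fields are at the same position. The constant $\kappa$ equals $1/2$ for $\sigma=2$ and $0$ for $\sigma<2$. Power divergences have been dropped. They shift the critical point, so that from now on $\tau\propto\Delta$, and they add to $\hat J$ a multiple of $\phi$, which is taken into account in Sec.~V.

Consider first the equation of motion, $E=\delta S_0/\delta\tilde\phi=\dot\phi+{\cal L}\phi+\tau\phi+\frac g2\phi^2-g\tilde\phi\phi$. On adding $\frac g2\langle\psi^2\rangle-g\langle\tilde\psi\psi\rangle$, it becomes
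\begin{equation}
\Big(1-\frac{u\ell}8\Big)\dot\phi+\Big(1-\frac{\kappa u\ell}8\Big){\cal L}\phi+\Big(1-\frac{u\ell}4\Big)\tau\phi+\Big(1-\frac{u\ell}2\Big)\Big(\frac g2\phi^2-g\tilde\phi\phi\Big).
\label{bulk}
\end{equation}
By (\ref{L3}), the second cumulant of the exponent of $W$ changes $w$ into $w(1-v\ell/2)$. We then rescale lengths by $e^\ell$, times by $e^{z\ell}$ and both fields by $e^{-x_\phi\ell}$, so as to restore the first two coefficients in (\ref{bulk}). This yields
\begin{equation}
x_\phi=\frac d2-\frac u{16},\qquad z=\sigma-\frac{(1-\kappa)u}8,\qquad \frac1{\nu_\perp}=\sigma-\frac{(2-\kappa)u}8 .
\label{exponents}
\end{equation}
The couplings obey $d\ln g/d\ell=d+z-3x_\phi-u/2$ and $d\ln w/d\ell=z-x_\phi-v/2$, that is,
\begin{equation}
\frac{du}{d\ell}=u\Big[\epsilon-\frac{7-2\kappa}8\,u\Big],\qquad
\frac{dv}{d\ell}=v\Big[\epsilon-\frac{2-\kappa}4\,u-\frac v2\Big].
\label{flow}
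\end{equation}
Positive couplings flow to
\begin{equation}
u^*=\frac{8\epsilon}{7-2\kappa},\qquad v^*=\frac34u^* .
\label{fixed}
\end{equation}
Equations (\ref{exponents}) then give the known one-loop exponents: $z=2-\epsilon/12$ and $1/\nu_\perp=2-\epsilon/4$ for DP \cite{jt}, and $z=\sigma-\epsilon/7$ and $1/\nu_\perp=\sigma-2\epsilon/7$ for long-range DP \cite{levy}. To zeroth order in $\epsilon$ one has $\theta=2v^*/u^*=3/2$, so (\ref{tree}) applies.

We turn to an operator $O$ placed at the lower end of the line, as in (\ref{frozen}). Besides its bulk correction, it receives the correction $-w\int_0^\infty dt\,\langle\psi(t)\,\delta O(0)\rangle$, where $\delta O$ is its part linear in the fluctuations. From (\ref{L1})--(\ref{L4}),
\begin{align}
\phi&\to\Big(1-\frac{v\ell}2\Big)\phi,\label{R0}\\
\phi^2&\to(1-v\ell)\phi^2-\frac{u\ell}{4g}(\dot\phi+\kappa{\cal L}\phi+2m\phi),\label{R1}\\
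\tilde\phi\phi&\to\Big(1-\frac{u\ell}4-\frac{v\ell}2\Big)\tilde\phi\phi+\frac{v\ell}{g}\,m\phi .\label{R2}
\end{align}
At the fixed point the end-point dimension of $\phi$ is $x_\phi+v^*/2=z$, as required by the sum rule.

The next scalar operators that vanish with $\phi$ have canonical dimension $2\sigma$. There are five of them: $\phi^2$, $\tilde\phi\phi$, $\tau\phi$, $\dot\phi$ and ${\cal L}\phi$. Two combinations can be discarded. The average of $EW$ is zero, because $W$ does not contain $\tilde\phi$. The product $(\dot\phi+w\phi^2)W=\partial_t(\phi W)$ integrates to an initial term. Renormalization preserves both properties, so we may work modulo these combinations. As a basis for what remains we choose
\begin{equation}
O_0=\frac{\tau}{g}\phi,\qquad O_1=\phi^2,\qquad O_2=\tilde\phi\phi-O_0 .
\end{equation}
Then
\begin{equation}
\dot\phi\equiv-wO_1,\qquad {\cal L}\phi\equiv\Big(w-\frac g2\Big)O_1+gO_2,\qquad m\phi=g(O_1-O_2).
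\label{reduce}
\end{equation}

According to (\ref{bulk}), the ratio $\tau/g$ is multiplied by $1+u\ell/4$. Expressed in the new parameters, $O_0$ thus becomes $(1-\gamma\ell)O_0$, with $\gamma=u/4+v/2$. Inserting (\ref{reduce}) in (\ref{R1}) and (\ref{R2}), and using $uw/g=v$, we find
\begin{align}
O_1&\to O_1-\ell\Big[\frac{3+\kappa}4v+\frac{4-\kappa}8u\Big]O_1+\ell\,\frac{2-\kappa}4u\,O_2,\label{O1}\\
O_2&\to(1-\gamma\ell)O_2+v\ell\,(O_1-O_2).
\end{align}
The pair $(O_1,O_2)$ is therefore multiplied by the matrix $1-(\gamma+M)\ell$, with
\begin{equation}
M=\begin{pmatrix}\dfrac{1+\kappa}4v+\dfrac{2-\kappa}8u&\quad-\dfrac{2-\kappa}4u\\[3mm]-v&\quad v\end{pmatrix}.
\end{equation}
The final rescaling multiplies $O_0$, $O_1$ and $O_2$ by the same factor $e^{-2x_\phi\ell}$. Since $O_0$ has dimension $z+1/\nu_\perp$, the other two scaling operators have dimensions
\begin{equation}
x_\pm=z+\frac1{\nu_\perp}+\mu_\pm ,
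\label{xpm}
\end{equation}
where $\mu_\pm$ are the eigenvalues of $M$ at the fixed point (\ref{fixed}). Explicitly,
\begin{align}
\sigma=2:&\qquad M=\epsilon\begin{pmatrix}5/8&-1/2\\-1&1\end{pmatrix},& \mu_\pm&=\frac{13\pm\sqrt{137}}{16}\,\epsilon,\label{musr}\\
\sigma<2:&\qquad M=\epsilon\begin{pmatrix}1/2&-4/7\\-6/7&6/7\end{pmatrix},& \mu_\pm&=\frac{19\pm\sqrt{409}}{28}\,\epsilon.\label{mulr}
\end{align}
The left eigenvectors give $O_\pm=O_1+c_\pm O_2$, with $c_\pm=(-3\mp\sqrt{137})/16$ and $c_\pm=(-5\mp\sqrt{409})/24$, respectively. Two independent checks of this calculation are described in the Appendix.

\section{Feedback of the isolated particles}

The vertex (\ref{memory}) is marginal at $d=2\sigma$, so power counting does not justify its omission. It consists of a segment of line with $\hat J$ at the lower end and $\tilde\phi\phi$ at the upper end. The divergences that arise when the two ends meet are local, and only change the parameters of $S_0$. The same is true of the components of $\hat J$ that are total derivatives, such as $\phi$ and $O_0$. What remains is a segment with $O_\pm$ at the lower end, and its two ends are renormalized separately.

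At the upper end the contraction (\ref{L4}) is absent, since the line lies in the past of the response field. The last term of (\ref{R2}) is then missing, and $\tilde\phi\phi$ has dimension
\begin{equation}
x'=2x_\phi+\frac{u^*}4+\frac{v^*}2=d+z-\frac1{\nu_\perp}+\frac{v^*}2 .
\end{equation}
The vertex is integrated over one position and two times. Its renormalization group eigenvalues are thus
\begin{equation}
d+2z-x'-x_\pm=-\frac{v^*}2-\mu_\pm .
\end{equation}
The larger one is $-(21-\sqrt{137})\epsilon/16\simeq-0.58\epsilon$ for $\sigma=2$, and $-(31-\sqrt{409})\epsilon/28\simeq-0.38\epsilon$ for $\sigma<2$. Both are negative.

The leading initial term in $S_m$ is proportional to $\int d^dx\,dt\,\tilde\phi\phi\,W(0,t)$. This is the memory term of \cite{munoz}, which matters for spreading from a seed \cite{jimenez}. It has also been argued to change the bulk universality class \cite{wijland}. For a homogeneous initial state, however, $W(0,t)$ decays as $t^{-\theta}$, and the eigenvalue is
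\begin{equation}
d+z-x'-z\theta=-\frac\sigma2+O(\epsilon).
\end{equation}
Hence the fixed point (\ref{fixed}) is locally stable against the feedback, which only produces corrections to scaling. What follows applies to every system (\ref{langevin}) whose transition is governed by this fixed point.

\section{Critical behavior of the frozen density}

We expand the source in (\ref{frozen}) in scaling operators,
\begin{equation}
\hat J\equiv j(\Delta)\,\phi+j_-O_-+j_+O_++\dots
\end{equation}
The coefficients come from short scales and are regular in $\Delta$; the operator $O_0$ is included in the first term. By the sum rule (\ref{sumrule}), this term contributes exactly $j(\Delta)/w$, plus an initial term. The leading operator thus gives no singularity of its own. Together with $r_1/w_1$ it forms a regular function of $p$, whose value at $p_c$ is $\rho_1^{nat}$.

The singularity comes from $O_-$. With $\xi\sim\Delta^{-\nu_\perp}$, one has $\langle O_-(t)W(t,\infty)\rangle=\xi^{-x_-}F(t/\xi^z)$, where $F$ does not depend on the initial densities. Integration over $t$ gives $\xi^{z-x_-}$, and microscopic times add another initial term. We arrive at
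\begin{equation}
\rho_1^{nat}-\rho_1^\infty\simeq a\,\Delta+b\,\Delta^{\beta_s}+c\,\Delta^{\theta\nu_\parallel},
\qquad \beta_s=\nu_\perp(x_--z),
\label{main}
\end{equation}
where each term has relative corrections that vanish with $\Delta$. Of the three amplitudes, only $c$ depends on the initial state.

One must still verify that the integral of $F$ is not zero. To leading order in $\epsilon$ it is given by (\ref{sumrule}) and (\ref{tree}), with $\theta=3/2$:
\begin{equation}
\int_0^\infty dt\,\langle O_-W\rangle=(4-c_-)\frac{\tau}{gw}.
\label{amp}
\end{equation}
Since $c_-\simeq0.54$ for $\sigma=2$ and $c_-\simeq0.63$ for $\sigma<2$, it does not vanish. No symmetry forces $a$ or $j_-$ to be zero. In the absence of fine tuning, therefore,
\begin{equation}
\beta_1=\min\{1,\ \beta_s,\ \theta\nu_\parallel\}.
\label{beta1}
\end{equation}
For small $\epsilon$ the last entry is close to $3/2$ and plays no role, while (\ref{xpm}) gives $\beta_s=1+\mu_-/\sigma+O(\epsilon^2)$.

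For the ordinary PCP in $d=4-\epsilon$ dimensions, (\ref{musr}) leads to
\begin{equation}
\beta_s=1+\frac{13-\sqrt{137}}{32}\,\epsilon+O(\epsilon^2)\simeq1+0.0405\,\epsilon,\qquad \beta_1=1 .
\label{sr}
\end{equation}
The value $\beta_1=1$ has no correction at any order in $\epsilon$; it holds as long as $\beta_s$ and $\theta\nu_\parallel$ exceed one. The frozen density has a finite slope at $p_c$, but its curvature diverges.

At $d=4$ the solutions of (\ref{flow}) behave as $u\simeq4/(3\ell)$ and $v\simeq1/\ell$. The matrix $M$ is then given by (\ref{musr}) with $\epsilon$ replaced by $1/\ell$. Relative to $O_0$, whose integral is linear in $\Delta$, the operator $O_-$ acquires the factor $\exp(-\int\mu_-d\ell)$. Stopping the flow at $e^\ell\sim\xi$ and using (\ref{amp}), we obtain
\begin{equation}
\rho_1^{nat}-\rho_1^\infty\simeq\Delta\Big[a+b\,|\ln\Delta|^{-(13-\sqrt{137})/16}\Big].
\end{equation}

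For L\'evy creation $\mu_-$ is negative, and the singular term is the leading one:
\begin{equation}
\beta_1=\beta_s=1-\frac{\sqrt{409}-19}{28}\,\frac{\epsilon}{\sigma}+O(\epsilon^2)\simeq1-0.0437\,\frac{2\sigma-d}{\sigma}.
\label{lr}
\end{equation}
In particular, for $d=1$ and $\sigma$ slightly above $1/2$, the frozen density reaches its natural value with infinite slope.

We can now answer the question about the DP exponents. By (\ref{exponents}) and (\ref{fixed}), the expansions of $\beta=\nu_\perp x_\phi$, $\nu_\perp$ and $\nu_\parallel=z\nu_\perp$ in $4-d$ have rational coefficients through first order. So does any rational function of these exponents and of $d$ which has rational coefficients and is regular at the mean-field point. The coefficient in (\ref{sr}) is irrational, so $\beta_s$ obeys no scaling relation of this kind. The same argument applies to (\ref{lr}) at rational $\sigma$.

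Finally, consider the nearest-neighbor chain. The form (\ref{main}) rests on the sum rule and on scaling, and carries over to $d=1$ if the fixed point does. There $\theta=1.5167(7)$ \cite{grassberger} and $\nu_\parallel\simeq1.7338$ \cite{haye}, so that $\theta\nu_\parallel\simeq2.63$. A dependence on the initial state, as found in \cite{szolnoki}, is thus expected, but it does not affect the leading behavior. Setting $\epsilon=3$ in (\ref{sr}) gives $\beta_s\approx1.12$. If this is roughly correct, then $\beta_1=1$, with a correction that decays only as $\Delta^{0.12}$, and the measured $0.81$ would be an effective exponent. A first-order result cannot be trusted at $\epsilon=3$, however, and we cannot exclude that $\beta_s$ falls below one in $d=1$.

\section{Conclusion}

We have shown, within the Langevin description of the PCP, that its natural absorbing states have a universal singularity. The frozen density is the sum of a regular part, a singular part with exponent $\beta_s$, and a memory of the initial state governed by the persistence exponent. The exponent $\beta_s$ is set by the difference between the two lowest scaling dimensions of scalar operators at the last visit to a site. To first order in $\epsilon$ it lies slightly above one for short-range creation, and slightly below one for L\'evy creation.

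In the model of Lipowski and Droz \cite{lipowski} the static exponent of the absorbing phase is tied to the order parameter exponent. For the PCP, and for other models described by (\ref{langevin}), our calculation excludes such a relation holding in all dimensions. The value of $\beta_s$ for the nearest-neighbor chain remains to be determined. It would be best measured at $p=p_c$, in systems of finite size $L$. The linear term is then absent, and replacing $\xi$ by $L$ gives $|\rho_1^{nat}-\rho_1^\infty|\sim L^{-\beta_s/\nu_\perp}$.

\section*{Appendix}

The part of $S_0$ quadratic in the fluctuations is
\begin{equation}
\int d^dx\,dt\,\Big[\tilde\psi(\partial_t+{\cal L}+m)\psi+\frac g2\tilde\phi\,\psi^2-\frac g2\phi\,\tilde\psi^2\Big].
\end{equation}
The logarithms are evaluated at $d=2\sigma$, where $\int d^dy\,G({\bf y},t)G({\bf y},t')=K/(t+t')^2$. A range $e^\ell$ of lengths corresponds to $\int dt/t=\sigma\ell$. Each further factor of $m$, $g\phi$ or $g\tilde\phi$ brings one more power of time, so only the terms written below diverge.

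The correlation of $\psi$ at times $0$ and $t\ge0$ is
\begin{equation}
\langle\psi({\bf x},0)\psi({\bf 0},t)\rangle=g\int_0^\infty dt'\int d^dy\;G({\bf y}-{\bf x},t')\,G({\bf y},t'+t)\,e^{-m(2t'+t)}\phi({\bf y},-t').
\end{equation}
Put $q=2t'+t$. For $\sigma=2$ the product of propagators equals $G({\bf x},q)\,G({\bf y}-{\bf x}_q,(q^2-t^2)/4q)$, with ${\bf x}_q=(q+t){\bf x}/2q$. Expanding the background about $({\bf x}_q,0)$, we get
\begin{equation}
\langle\psi({\bf x},0)\psi({\bf 0},t)\rangle=\frac g2\int_t dq\;G({\bf x},q)\Big[\phi+\frac{q^2-t^2}{4q}\nabla^2\phi-\frac{q-t}2\dot\phi-q\,m\phi+\dots\Big].
\label{corr}
\end{equation}
At ${\bf x}=0$ and $t=0$ its logarithmic part is $\frac12gK\int(dq/q)\,X$, with $X=\frac14\nabla^2\phi-\frac12\dot\phi-m\phi$. This is (\ref{L1}) with $\kappa=1/2$. For $\sigma<2$ and ${\bf x}=0$, the terms in $\phi$, $\dot\phi$ and $m\phi$ are unchanged. The kernel now has width $q^{1/\sigma}$, so the spatial variation of $\phi$ enters at an order higher than $q$. It gives no divergence, and $\kappa=0$.

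For small $t>0$ the leading term of (\ref{corr}) at ${\bf x}=0$ is $gK\phi/2t$, which gives (\ref{L3}). The response function is $\langle\psi(t)\tilde\psi(0)\rangle=Kt^{-2}(1-mt+\dots)$, which gives (\ref{L4}). Lastly, $\langle\tilde\psi\psi\rangle$ requires one insertion of $\psi^2$, at a later time $t$, and one of $\tilde\psi^2$, at an earlier time $-t'$:
\begin{equation}
\langle\tilde\psi\psi\rangle=-g^2\tilde\phi\phi\int_0 dt\int_0 dt'\,\frac{K}{(2t+2t')^2}=-\frac{u\ell}4\tilde\phi\phi .
\end{equation}
This is (\ref{L2}).

As a first check, the line must not renormalize the equation of motion. We verify this for $\sigma=2$ by computing the line corrections to $\dot\phi$ and $\nabla^2\phi$, which were not used above. At ${\bf x}=0$, (\ref{corr}) equals $\frac12gK(\phi/t-X\ln t+\dots)$. Its derivative with respect to the earlier time contains the term $gK(\dot\phi+X)/2t$. For its Laplacian we use $\nabla^2G=-2G/q$ at ${\bf x}=0$. The coefficient of $gK/2t$ is then $(-\frac13+\frac7{12})\nabla^2\phi+\frac12\dot\phi+2m\phi$, where $\frac7{12}$ comes from differentiating ${\bf x}_q$. The line corrections are therefore
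\begin{align}
\dot\phi&\to\dot\phi-\frac{v\ell}2\Big(\frac12\dot\phi+\frac14\nabla^2\phi-m\phi\Big),\\
\nabla^2\phi&\to\nabla^2\phi-\frac{v\ell}2\Big(\frac12\dot\phi+\frac14\nabla^2\phi+2m\phi\Big).
\end{align}
Thus $\dot\phi-\nabla^2\phi$ changes by $\frac32v\ell\,m\phi$. By (\ref{R0})--(\ref{R2}), the line changes $\tau\phi+\frac g2\phi^2-g\tilde\phi\phi$ by $-\frac32v\ell\,m\phi$. The two contributions to $E$ cancel.

As a second check, take $\sigma=2$ and $\tau=0$, and delete the vertex $\tilde\phi\phi^2$ from $S_0$. The bulk is then not renormalized: $z=2$, the field $\phi$ has dimension $d-2$, and $v^*=2\epsilon$. The mixing is triangular, and only the term $7v/8$ survives in the bracket of (\ref{O1}). The dimension associated with $\phi^2$ should then exceed that of $\phi$ by
\begin{equation}
2(d-2)+\frac78v^*-2=2-\frac\epsilon4 .
\label{gap}
\end{equation}

This can be tested without diagrams. The action is now linear in $\phi$, so $U=-g\tilde\phi/2$ obeys exactly $\partial_sU=\nabla^2U-U^2$, where $s$ is the time counted backwards from the end of the line. At $s=0$ it equals the stationary profile $2\epsilon/x^2$ built up by the line. To first order in $\epsilon$, $U=2\epsilon(1-e^{-y})/x^2$, where now $y=x^2/4s$. An end-point operator produces a localized perturbation $f$, which obeys $\partial_sf=\nabla^2f-2Uf$. At $\epsilon=0$ the two slowest isotropic solutions are $s^{-\alpha_k}P_k(y)e^{-y}$, with $P_0=1$ and $P_1=2-y$. First-order perturbation theory gives
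\begin{equation}
\alpha_k=\frac d2+k+\epsilon\,\frac{\int_0^\infty dy\,(1-e^{-y})e^{-y}P_k^2}{\int_0^\infty dy\,y\,e^{-y}P_k^2}.
\end{equation}
The ratio of integrals is $1/2$ for $k=0$ and $3/8$ for $k=1$. Hence $\alpha_0=2$ and $\alpha_1=3-\epsilon/8$, so that $z(\alpha_1-\alpha_0)=2-\epsilon/4$, in agreement with (\ref{gap}).

\end{document}
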